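# An 18-vertex counterexample to a conjecture of Lovász

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász conjectured that every $r$-partite $r$-uniform hypergraph with at least one edge has $r-1$ vertices whose deletion reduces the matching number. Clow, Haxell and Mohar disproved this for $r=3$. We give a half-page proof of their theorem, using a hypergraph with 18 vertices and matching number 4. The proof consists of a parity count and two cases, and it needs no computation or earlier result. The same idea disproves Lovász's conjecture, and a weakening of it proposed by Clow, Haxell and Mohar, for every $r\ge 3$.

## 1. Introduction

An *$r$-partite $r$-uniform hypergraph* has its vertex set partitioned into $r$ *parts*, and each edge contains exactly one vertex from each part. A *matching* is a set of pairwise disjoint edges, and $\nu(H)$ is the largest size of a matching in $H$. For a set $S$ of vertices, $H-S$ is obtained by deleting $S$ and all edges that meet $S$.

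Lovász [7] conjectured in 1975 that every such hypergraph with at least one edge has a set $S$ of $r-1$ vertices with $\nu(H-S)<\nu(H)$. This would imply Ryser's conjecture, that some set of at most $(r-1)\nu(H)$ vertices meets every edge. For $r=2$ both statements follow from Kőnig's theorem. Aharoni [2] proved Ryser's conjecture for $r=3$.

### Previous results

Clow, Haxell and Mohar [3] disproved Lovász's conjecture for $r=3$. Their example is the line hypergraph of the Biggs–Smith graph, with 153 vertices and matching number 43. Their proof uses distance-transitivity, a case analysis of pairs of edges, and a partly computer-assisted determination of the graph's independence number.

Abiad, Garbe, Povill and Spiegel [1] showed that the line hypergraphs of the generalized Petersen graphs $GP(5k+11,2)$, $k\ge0$, are also counterexamples. The first of these has 33 vertices and matching number 8, and it is the simplest earlier counterexample we know of. They verify the cases $k=0,1,2$ by computer and the rest by induction. They also found counterexamples for $r=4$ by computer.

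Recent preprints of OpenAI [8] give counterexamples to Ryser's conjecture, and hence to Lovász's, when $r-1$ is a sufficiently large prime or one of certain large prime powers. They do not cover $r=3$.

### What is new

We prove the main theorem of [3] with a smaller example and a short argument that can be checked entirely by hand.

**Theorem 1.** *There is a 3-partite 3-uniform hypergraph $H$ on 18 vertices such that $\nu(H-S)=\nu(H)=4$ for every set $S$ of two vertices.*

The simplification comes from dropping the restriction to line hypergraphs of cubic graphs, which the conjecture does not impose. Section 2 contains the whole proof.

The method also gives a stronger result, proved separately in Section 3.

**Theorem 2.** *For all integers $r\ge3$ and $K\ge1$ there is an $r$-partite $r$-uniform hypergraph $H$ with $\nu(H)\ge K$ such that*
$$\nu(H-S)\ \ge\ \nu(H)-\left\lfloor |S|/r\right\rfloor$$
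*for every set $S$ of at most $K$ vertices.*

This bound is best possible, since deleting the $rt$ vertices of $t$ disjoint edges always reduces the matching number by at least $t$.

Taking $K=r-1$ shows that Lovász's conjecture fails for every $r\ge3$. Clow, Haxell and Mohar [3, Conjecture 4.3] proposed a weaker statement: for some $t$ with $1\le t\le r-1$, there are $t(r-1)$ vertices whose deletion reduces the matching number by at least $t$. Since $\lfloor t(r-1)/r\rfloor<t$, taking $K=(r-1)^2$ disproves this too for every $r\ge3$. To our knowledge, neither conjecture was previously known to fail for all $r\ge3$.

Two ingredients are borrowed. Counting one uncovered vertex in each odd set is the easy direction of the Tutte–Berge formula, and in hypergraphs it is an instance of a *divisibility barrier* (see Keevash and Mycroft [6]). Families of edges that each contain two vertices of a fixed triple appear in the *home-base hypergraphs* of Haxell, Narins and Szabó [5]. For general background on matchings and covers, see Füredi [4].

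## 2. Proof of Theorem 1

**Construction.** Arrange 18 vertices in six rows and three columns. The columns are the parts. Call the first four rows $T_1,\dots,T_4$ *blocks*, and call the six vertices in the last two rows *spares*.

$$
\begin{array}{r|ccc}
T_1&\bullet&\bullet&\bullet\\
T_2&\bullet&\bullet&\bullet\\
T_3&\bullet&\bullet&\bullet\\
T_4&\bullet&\bullet&\bullet\\ \hline
\text{row }5&\circ&\circ&\circ\\
\text{row }6&\circ&\circ&\circ
\end{array}
$$

For a block $T_i$ and a spare $z$, let $T_i(z)$ be the triple obtained from $T_i$ by substituting $z$ for the vertex in the same column. The edges of $H$ are the 24 triples $T_i(z)$, together with row 6.

Each edge has one vertex in each column. The edges $T_i(z)$ and $T_j(w)$ are disjoint whenever $i\ne j$ and $z\ne w$.

**No matching has five edges.** Every edge contains zero or two vertices of each block. A block has three vertices, so a matching misses at least one vertex in each of the four blocks. It therefore covers at most $18-4=14$ vertices. Hence $\nu(H)\le4$.

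**Any two vertices are avoided by a matching with four edges.** Let $S$ be a set of two vertices.

*Case 1: $S$ lies inside one block, say $T_4$.* Let $z_1,z_2,z_3$ be the vertices of row 5. Then $T_1(z_1)$, $T_2(z_2)$, $T_3(z_3)$ and row 6 are four disjoint edges avoiding $S$.

*Case 2: each block contains at most one vertex of $S$.* We choose distinct spares $z_1,\dots,z_4$ outside $S$.

First, for each block $T_i$ that contains a vertex of $S$, choose $z_i$ in the column of that vertex. This is possible because a column with $a$ spares in $S$ has $2-a$ spares outside $S$, and at most $2-a$ block vertices in $S$. Then give the other blocks any unused spares outside $S$. This is possible because at least four spares lie outside $S$.

Now $T_1(z_1),\dots,T_4(z_4)$ are four disjoint edges avoiding $S$.

In both cases $4\le\nu(H-S)\le\nu(H)\le4$. ∎

## 3. Proof of Theorem 2

We again use blocks of odd size that every edge meets in an even number of vertices.

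**Construction.** Put
$$k=r(K-1)+1,\qquad m=2K+2,\qquad n=k(rm+1)+2K.$$
Take parts $V_1,\dots,V_r$, each of size $n$. Choose disjoint *blocks* $T_1,\dots,T_k$, each with $m+1$ vertices in $V_1$ and $m$ vertices in every other part. Every block has odd size $rm+1$. Call the vertices outside the blocks *spares*. By the choice of $n$, each part contains at least $2K$ spares.

The edges of $H$ are all sets that have exactly one vertex in each part and an even number of vertices in each block.

**Upper bound.** A matching misses a vertex in every block. If it has $t$ edges, then $r(n-t)\ge k>r(K-1)$, so $n-t\ge K$. Thus
$$\nu(H)\le n-K. \tag{1}$$

**Lower bound.** Let $|S|\le K$, and put $q=\lfloor |S|/r\rfloor$ and $d=K+q$. Then $d\le 2K$, and
$$|S|+k\ \le\ (rq+r-1)+r(K-1)+1\ =\ rd. \tag{2}$$
We construct a matching with $n-d$ edges that avoids $S$.

*Step 1: choose the uncovered vertices.* We find a set $U\supseteq S$ that has exactly $d$ vertices in each part, and an odd number of vertices, at most $K+1$, in each block.

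Start with $U=S$, which has at most $d$ vertices in each part. Take in turn each block $T_i$ for which $|T_i\cap S|$ is even. Add to $U$ one vertex of $T_i\setminus S$, chosen from a part that currently has fewer than $d$ vertices of $U$. Such a part exists because, by (2), we have $|U|\le |S|+k-1<rd$ before the addition. That part contains a vertex of $T_i\setminus S$ because $m>K$.

Finally, add spares until $U$ has exactly $d$ vertices in each part. This is possible because each part has at least $2K\ge d$ spares.

*Step 2: pair the remaining vertices of each block.* The set $T_i\setminus U$ has even size, say $2p$, and
$$2p\ \ge\ (rm+1)-(K+1)\ \ge\ 3m-K\ \ge\ 2(m+1).$$
So each part contains at most $m+1\le p$ of its vertices. List these $2p$ vertices part by part, and pair the $j$th with the $(j+p)$th for $1\le j\le p$. The two vertices of each pair lie in different parts.

*Step 3: fill in with spares.* Take an empty array with $n-d$ rows and $r$ columns, in which column $j$ will hold the $n-d$ vertices of $V_j\setminus U$. Since $n-d\ge k(rm+1)$, there are more rows than pairs. Place each pair from Step 2 in a row of its own, with each vertex in its proper column. Fill the remaining cells of each column with the remaining vertices of $V_j\setminus U$, all of which are spares.

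Every row contains zero or two vertices of each block, so every row is an edge. The rows form a matching that avoids $U$, and hence avoids $S$. Together with (1), this gives
$$\nu(H-S)\ \ge\ n-K-q\ \ge\ \nu(H)-\lfloor |S|/r\rfloor .$$
The case $S=\varnothing$ also gives $\nu(H)=n-K\ge K$. ∎

## 4. How small can a counterexample be?

The example in Theorem 1 is close to the smallest possible. This remark is the only place where we use earlier theorems.

Let $H$ be any counterexample for $r=3$, write $\nu=\nu(H)$, and let $\tau$ be the least size of a *cover*, that is, a set of vertices meeting every edge. Clearly $\tau>2$. Deleting two vertices of a minimum cover leaves a hypergraph with matching number $\nu$ and a cover of size $\tau-2$. Hence $\tau\ge\nu+2$.

Aharoni [2] proved that $\tau\le2\nu$ for every 3-partite 3-uniform hypergraph. Haxell, Narins and Szabó [5] proved that those with $\tau=2\nu$ satisfy Lovász's conjecture. Therefore $\nu+2\le\tau\le2\nu-1$, which gives $\nu\ge3$ and $\tau\ge5$. Each part is a cover, so $H$ has at least 15 vertices.

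Thus the least matching number of a counterexample for $r=3$ is 3 or 4, and the least number of vertices is between 15 and 18. We do not determine the exact values.
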